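\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Direction, Stall Force and Speed of Molecular Motors without Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider molecular motors that diffuse along a periodic track and switch between $J$ states at position-dependent rates. Detailed balance is known to rule out transport. We determine what can happen when it is broken, without assuming any parameter to be small.

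First, we give necessary and sufficient conditions for the potentials and the chemical driving to fix the direction of motion, whatever the kinetics. For two states the velocity has the sign of a weighted covariance of two explicit functions, and the condition is that these functions are similarly ordered. Second, we prove a differential inequality for the large-deviation Hamiltonian under an external force. It implies that at stall the Einstein relation can fail only within the range $|k_BT\mu/D-1|\le J-1$, and this range is sharp for every $J$. Two-state motors have exactly one stall force, while three-state motors can have several. Third, we show that the optimal bound on the speed is the weight of a maximum acyclic subgraph of the network of switching frequencies.
\end{abstract}

\noindent\textbf{Keywords.} Molecular motors, switching Markov processes, large deviations, principal eigenvalues, Einstein relation, stall force.

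\section{Introduction}

This paper is about the transport properties of switching diffusions that model molecular motors. In these models a protein has finitely many conformations. In each of them it diffuses in a periodic potential, and chemical reactions move it from one conformation to another. We refer to \cite{JAP,Reimann} for the physical background.
\medskip

No single potential favours a direction, so any net motion comes from the interplay of diffusion and switching. One would like to read off from the model which way the motor goes, how it reacts to a load, and how fast it can be.
\medskip

Peletier and Schlottke \cite{PS}, building on work of Perthame, Souganidis and Mirrahimi \cite{PeSo,MS}, proved a pathwise large-deviation principle for such motors; see \cite{DCK} for locally periodic coefficients. The Hamiltonian $\cH$ is a principal eigenvalue and the velocity is $v=\cH'(0)$. Under detailed balance $\cH$ is even, so that $v=0$, and the motor follows any external force. They leave open the problem of finding general sufficient conditions for transport \cite[Section~2.2]{PS}.
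\medskip

The known conditions concern particular regimes. Chipot, Hastings, Kinderlehrer and McLeod \cite{CHK,HKM} treat suitably arranged potentials at small diffusion, and Vorotnikov \cite{Vor} treats suitably tuned flashing ratchets. Explicit formulas are available for slowly changing potentials \cite{Par} and for special two-state models \cite{Zhang}. Lipowsky and Harms \cite{Lip,LH} solve models with finitely many reaction sites by transfer matrices, and observe that the dependence on the localized rates is multilinear. We use both of these ideas. That kinetics can decide the direction has been stressed by Astumian \cite{Ast}.
\medskip

Our first results (Theorems~\ref{thm:direction} and~\ref{thm:two}) concern the direction, for arbitrary potentials and rates. We split the rates into a thermodynamic part $\theta$, which is the local bias of a reaction, and a kinetic prefactor $\kappa$. We then characterize the potentials and biases for which no choice of $\kappa$ makes the motor go backward. For two states the answer is short. There is an explicit function $S$, which compares the barriers of the two potentials, such that $v$ has the sign of
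\[
\iint K(x,y)\,\bigl(\theta(x)-\theta(y)\bigr)\bigl(S(x)-S(y)\bigr)\,\kappa(\dd x)\,\kappa(\dd y),
\]
with a positive kernel $K$. Directionality is thus a correlation between the violation of detailed balance and the mismatch of the barriers.
\medskip

Our second group of results (Theorems~\ref{thm:force} and~\ref{thm:sharp}) concerns an external force $F$. We bound $\partial_F\cH$ by $\partial_p\cH$, with constants that depend only on the number $J$ of states. At a stall force this gives, in physical units,
\begin{equation}\label{eq:intro}
2-J\;\le\;\frac{k_BT\,\mu}{D}\;\le\;J ,
\end{equation}
where $\mu$ is the mobility and $D$ the effective diffusion coefficient. Under detailed balance the ratio equals one, which is the Einstein relation. The bounds \eqref{eq:intro} hold at any distance from equilibrium, and both are optimal. Since $\mu$ and $D$ are measured from the position alone, they yield a lower bound on the number of hidden conformations. The same theorem shows that a two-state motor has a unique stall force. Hence absolute negative mobility \cite{ERH,CV} needs three states in this class of models.
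\medskip

A related line of research bounds the response of finite Markov chains. Murugan, Huse and Leibler \cite{MHL} bound the sensitivity of stationary probabilities by the number of transitions that cross a cut, and Owen and Horowitz \cite{OH} bound it by the number of states whose rates are perturbed. The idea that such a count limits the response is theirs. Here the force acts on a continuum of configurations and the quantities of interest are transport coefficients; our proof uses convexity in place of spanning trees. The Einstein relation is known to survive at stall when the force acts on a single transition \cite{APE}. For a force acting everywhere, the inequality of Dechant and Sasa \cite{DS} bounds $\mu^2/D$, which leaves $\mu/D$ unbounded. To our knowledge \eqref{eq:intro} is new for every $J\ge2$.
\medskip

Finally, Theorem~\ref{thm:speed} gives the optimal bound on the speed in terms of the switching frequencies. All results are for one-dimensional tracks. For $J\ge3$ our criterion for the direction is an infinite family of explicit inequalities, and we have no reduction of it like the one for $J=2$.

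\subsubsection*{Overview of the paper}
Section~\ref{sec:example} explains the results for the standard two-state model. Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:results} states the theorems. The results on direction, force and speed are proved in Sections~\ref{sec:proof-direction}, \ref{sec:proof-force} and~\ref{sec:proof-speed}, which can be read independently.

\section{Example---a two-state motor with two reactions}\label{sec:example}

\subsection{Definition of the system}
Let $\T=\R/\mathbb{Z}$ and $\psi_1,\psi_2\in C^\infty(\T)$. The position solves
\[
\dd X_t=\bigl(F-\psi_{I_t}'(X_t)\bigr)\,\dd t+\dd B_t ,
\]
where $B$ is a Brownian motion, so that $k_BT=1/2$. The state $I_t\in\{1,2\}$ changes through two reversible reactions, as in \cite{JAP}. The first takes place in a nonempty open set $U_1\subseteq\T$ and consumes fuel of free energy $\Delta G>0$, in units of $k_BT$. The second takes place in a nonempty open set $U_2$ and is purely thermal. The rates are
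\[
r_{12}=\bigl(\omega_1e^{\Delta G}+\omega_2\bigr)e^{2\psi_1},\qquad r_{21}=(\omega_1+\omega_2)e^{2\psi_2}.
\]
The prefactors $\omega_e\ge0$ are smooth, not identically zero, and vanish outside $U_e$. A catalyst can change them without changing any free energy.

\subsection{Direction, force and speed for this example}
Define the periodic function
\[
S(x)=\frac{\int_0^xe^{2\psi_2}}{\int_0^1e^{2\psi_2}}-\frac{\int_0^xe^{2\psi_1}}{\int_0^1e^{2\psi_1}} .
\]
For $F=0$, Theorem~\ref{thm:two} shows that
\[
v\ge0\ \text{ for all }\omega_1,\omega_2
\qquad\Longleftrightarrow\qquad
\inf_{U_1}S\ \ge\ \sup_{U_2}S .
\]
If the inequality on the right is strict, then $v>0$ for all prefactors and all $\Delta G>0$. Exchanging $U_1$ and $U_2$ gives the condition for backward motion. If neither condition holds, then a change of the prefactors alone can reverse the motor.

By Corollary~\ref{cor:stall} exactly one force stalls this motor, and by Theorem~\ref{thm:force} we have $0\le k_BT\mu/D\le2$ at that force. By Theorem~\ref{thm:speed}, the unforced motor advances on average by less than one period per excursion to state $2$.

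\section{Preliminaries}\label{sec:prelim}

\emph{Motors and their Hamiltonians.} Periodic always means $1$-periodic. Functions on $\R\times\{1,\dots,J\}$ are written as vectors $f=(f_i)$ and multiplied componentwise. We put $\langle f\rangle=\sum_i\int_0^1f_i\,\dd x$.

\begin{definition}[Motor]\label{def:motor}
A \emph{motor} with $J$ states consists of smooth periodic drifts $b_i$ and smooth periodic rates $r_{ik}\ge0$, $i\ne k$. The rates are required to be \emph{irreducible}: the graph with an edge $i\to k$ whenever $r_{ik}\not\equiv0$ is strongly connected. Under a force $F\in\R$, the motor is the Markov process $(X_t,I_t)$ on $\R\times\{1,\dots,J\}$ with generator
\[
(Lf)_i=\tfrac12f_i''+(b_i+F)f_i'+\sum_{k\neq i}r_{ik}(f_k-f_i).
\]
\end{definition}

Let $L_p=e^{-px}Le^{px}$, acting on periodic functions. We use the following consequence of the Krein--Rutman theorem \cite{Sweers,Kifer}. The operator $L_p$ has a real, algebraically simple eigenvalue $\cH(p,F)$, for which both $L_p$ and its adjoint have strictly positive smooth eigenfunctions $\varphi$ and $\varphi^*$. No eigenvalue has a larger real part. By perturbation theory \cite[Chapter~VII]{Kato}, $\cH$, $\varphi$ and $\varphi^*$ depend real-analytically on $(p,F)$.

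By \cite[Theorem~4.6]{PS}, $\cH(\cdot,F)$ is the Hamiltonian of the large-deviation principle for $n^{-1}X_{nt}$. The \emph{velocity}, \emph{variance} and \emph{mobility} are
\[
v(F)=\partial_p\cH(0,F),\qquad \sigma^2(F)=\partial_p^2\cH(0,F),\qquad \mu(F)=v'(F).
\]
Since $D=\sigma^2/2$ and $k_BT=1/2$, the ratio in \eqref{eq:intro} is $\mu/\sigma^2$. A \emph{stall force} is a zero of $v$.

Put $h=e^{px}\varphi$ and $\rho=e^{-px}\varphi^*$, normalized by $\langle\rho h\rangle=1$. Then $Lh=\cH h$ and $L^*\rho=\cH\rho$ on $\R$. For $p=0$ we have $\cH=0$ and take $h=1$, so that $\rho$ is the stationary probability density on $\T\times\{1,\dots,J\}$. The \emph{fluxes} of $\rho$ are $j_i=(b_i+F)\rho_i-\frac12\rho_i'$. For a smooth function $g$ define
\[
W[g]=\sum_i\bigl(\tfrac12\rho_ig_i'+j_ig_i\bigr).
\]
Differentiating and using $L^*\rho=\cH\rho$ gives Green's identity
\begin{equation}\label{eq:green}
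W[g]'=\sum_i\rho_i\,\bigl((L-\cH)g\bigr)_i .
\end{equation}

\begin{lemma}\label{lem:basic}
For every motor and all $p,F$ the following hold.
\begin{enumerate}[(a)]
\item $W[h]$ is constant and equal to $\partial_p\cH$, and $\partial_F\cH=\langle\rho h'\rangle$.
\item $\partial_p^2\cH>0$, and $\cH(p,F)\ge\frac12p^2-|p|\max_{i,x}|b_i(x)+F|$.
\item Let $p=0$. Then $v=\sum_ij_i$. There is a function $f$ with $f(x+1)=f(x)+1$ and $Lf=v$, and
\[
\mu=\langle\rho f'\rangle,\qquad
\sigma^2=\sum_i\int_0^1\rho_i\Bigl[(f_i')^2+\sum_{k\ne i}r_{ik}(f_k-f_i)^2\Bigr]\dd x .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:green}, $W[h]$ is constant. The operator $\widetilde Lg=h^{-1}(L-\cH)(hg)$ is the generator of a motor with rates $r_{ik}h_k/h_i$. By \eqref{eq:green}, $\langle\rho h\widetilde Lg\rangle$ equals $0$ if $g$ is periodic, and equals $W[h]$ if $g(x+1)=g(x)+1$.

Let $f=\partial_p\log h$, so that $f(x+1)=f(x)+1$. Differentiating $Lh=\cH h$ gives
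\[
\widetilde Lf=\partial_p\cH,\qquad
\widetilde L(\partial_F\log h)=\partial_F\cH-h'/h,\qquad
\widetilde L(f^2+\partial_pf)=\partial_p^2\cH+2f\,\partial_p\cH .
\]
We integrate against $\rho h$. The first two identities give (a). The third gives
\[
\partial_p^2\cH=\bigl\langle\rho h\,(\widetilde L(f^2)-2f\widetilde Lf)\bigr\rangle
=\sum_i\int_0^1\rho_i\Bigl[h_i(f_i')^2+\sum_{k\neq i}r_{ik}h_k(f_k-f_i)^2\Bigr]\dd x>0 .
\]
The lower bound in (b) follows by evaluating $L_p\varphi=\cH\varphi$ at a global minimum of $\varphi$. For (c), set $p=0$ in these identities, and differentiate $\partial_F\cH=\langle\rho h'\rangle$ in $p$ at $p=0$.
\end{proof}

\noindent\emph{The effective affinity.} By Lemma~\ref{lem:basic}(b), the analytic function $\cH(p,F)/p=\int_0^1\partial_p\cH(\tau p,F)\,\dd\tau$ has a positive $p$-derivative and takes all real values. We denote its zero by $p=-\cA(F)$. Following \cite{RN}, we call $\cA$ the \emph{effective affinity}. It is real-analytic, and the implicit function theorem gives
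\begin{equation}\label{eq:affinity}
\sgn\cA=\sgn v,\qquad
\cA'=\frac{\partial_F\cH}{\partial_p\cH}(-\cA,F)\ \text{ if }v\ne0,\qquad
\cA'=\frac{2\mu}{\sigma^2}\ \text{ if }v=0 .
\end{equation}
Here and below $\sgn0=0$. For $p=-\cA$, the function $\rho$ is a positive solution of $L^*\rho=0$ with $\rho(x+1)=e^{\cA}\rho(x)$. Its total flux $\sum_ij_i$ vanishes: it is constant, it is multiplied by $e^{\cA}$ over one period, and it equals $v=0$ if $\cA=0$. So $\cA$ is the rate at which motors pile up along a track that carries no flux.
\medskip

\noindent\emph{Potentials.} A motor \emph{has potentials} if $b_i=-\psi_i'$ with $\psi_i\in C^\infty(\T)$. In that case we put
\[
s_i=2e^{2\psi_i},\qquad a_{ik}=r_{ik}e^{-2\psi_i},\qquad u_i=e^{2\psi_i}\rho_i .
\]
For $F=0$ the equation $L^*\rho=\lambda\rho$ becomes the first-order system
\begin{equation}\label{eq:system}
u_i'=-s_ij_i,\qquad j_i'=\sum_{k\ne i}(a_{ki}u_k-a_{ik}u_i)-\frac{2\lambda u_i}{s_i}.
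\end{equation}
Except in Section~\ref{sec:proof-sharp}, we fix the additive constants in the potentials by $\int_0^1s_i=1$. The \emph{scale functions} $S_i(x)=\int_0^xs_i$ then satisfy $S_i(x+1)=S_i(x)+1$.

\begin{definition}[Reaction scheme and kinetics]\label{def:scheme}
A \emph{reaction scheme} is a finite set of \emph{channels} $e$. Each channel has an ordered pair $(i,k)$ of distinct states, an open set $U_e\subseteq\T$, and a smooth \emph{bias} $\theta_e:U_e\to[0,1]$.

A \emph{kinetics} is a family of smooth functions $\kappa_e:\T\to[0,\infty)$ that vanish outside $U_e$. It determines rates as follows: channel $e$ contributes $\kappa_e\theta_e$ to $a_{ik}$ and $\kappa_e(1-\theta_e)$ to $a_{ki}$. The kinetics is \emph{admissible} if these rates are smooth and irreducible. We only consider schemes that have an admissible kinetics.
\end{definition}

Up to the constants in the potentials, $\log(\theta_e/(1-\theta_e))$ is the free energy that the fuel supplies to reaction $e$. Every motor with potentials arises in this way: take one channel per pair of states, with $\kappa_e=a_{ik}+a_{ki}$, $U_e=\{\kappa_e>0\}$ and $\theta_e=a_{ik}/\kappa_e$.

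A \emph{site} is a pair $\xi=(x,e)$ with $x\in U_e$, where we identify $\T$ with $[0,1)$. We write $\theta(\xi)=\theta_e(x)$, and call $\xi$ \emph{active} if $\kappa_e(x)>0$. We regard $\kappa$ as the measure on sites with densities $\kappa_e$, and write $\|\kappa\|$ for its total mass.

\section{Main results}\label{sec:results}

\subsection{The direction of transport}
In this subsection $F=0$ and $J\ge2$, and we fix potentials and a reaction scheme. On the space $V=\{(u,j)\in\R^J\times\R^J:\sum_ij_i=0\}$ define
\begin{align*}
P(y,x)(u,j)&=\Bigl(\bigl(u_i-(S_i(y)-S_i(x))j_i\bigr)_i,\ j\Bigr),\\
B(\xi)(u,j)&=\Bigl(0,\ \bigl(\theta(\xi)u_i-(1-\theta(\xi))u_k\bigr)(\mathbf e_k-\mathbf e_i)\Bigr).
\end{align*}
In the second line $(i,k)$ is the pair of states of the channel of $\xi$, and $\mathbf e_i$ are the unit vectors. For sites $\xi_1,\dots,\xi_n$ with $x_1<\dots<x_n$ and for $t\in\R^n$, let
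\begin{equation}\label{eq:Mt}
M_t=P(1,x_n)\bigl(I+t_nB(\xi_n)\bigr)P(x_n,x_{n-1})\cdots\bigl(I+t_1B(\xi_1)\bigr)P(x_1,0).
\end{equation}
Let $\cD_n(\xi_1,\dots,\xi_n)$ be the coefficient of $t_1\cdots t_n$ in $(-1)^J\det(I-M_t)$. It is a polynomial in the numbers $S_i(x_l)$ and $\theta(\xi_l)$, and it does not involve the kinetics.

\begin{theorem}[Direction]\label{thm:direction}
For every admissible kinetics the series
\begin{equation}\label{eq:series}
\cD(\kappa)=\sum_{n\ge1}\int_{x_1<\dots<x_n}\cD_n(\xi_1,\dots,\xi_n)\,\kappa(\dd\xi_1)\cdots\kappa(\dd\xi_n)
\end{equation}
converges absolutely, and $\sgn v=\sgn\cD(\kappa)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $v\ge0$ for every admissible kinetics;
\item $\cD_n(\xi_1,\dots,\xi_n)\ge0$ for all $n$ and all sites with $x_1<\dots<x_n$.
\end{enumerate}
If they hold, then $v>0$ if and only if some $\cD_n$ is positive at some tuple of active sites. The same statements hold with all signs reversed.
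\end{theorem}

For two states, the inequalities with $n=2$ imply all the others. We orient every channel as $(1,2)$ and define
\[
S=S_2-S_1,\qquad c(\xi,\xi')=\bigl(\theta(\xi')-\theta(\xi)\bigr)\bigl(S(x')-S(x)\bigr).
\]
Given sites with $x_1<\dots<x_n$, put $x_{n+1}=x_1+1$, $\theta_l=\theta(\xi_l)$ and $\theta_{n+1}=\theta_1$. With $R_i^l=S_i(x_{l+1})-S_i(x_l)$, let
\[
\alpha_l^+=\theta_lR_1^l+(1-\theta_l)R_2^l,\qquad
\alpha_l^-=\theta_{l+1}R_1^l+(1-\theta_{l+1})R_2^l,
\]
and
\[
T_\pm=3+\sum_{n\ge1}\int_{x_1<\dots<x_n}\alpha_1^\pm\cdots\alpha_n^\pm\;\kappa(\dd\xi_1)\cdots\kappa(\dd\xi_n).
\]

\begin{theorem}[Two states]\label{thm:two}
Let $J=2$.
\begin{enumerate}[(a)]
\item For every admissible kinetics there is a kernel $K$ with $1\le K\le e^{\|\kappa\|}$ such that $v$ has the sign of
\begin{equation}\label{eq:cov}
\cD(\kappa)=T_+-T_-=\iint_{x<x'}K(\xi,\xi')\,c(\xi,\xi')\,\kappa(\dd\xi)\,\kappa(\dd\xi').
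\end{equation}
\item The polynomial $z^3-T_-z^2+T_+z-1$ has three distinct positive roots, and $e^{\cA(0)}$ is the middle one.
\item We have $v\ge0$ for every admissible kinetics if and only if $c(\xi,\xi')\ge0$ for all pairs of sites. In that case $v>0$ if and only if $c>0$ at some pair of active sites. The same holds with all signs reversed.
\item We have $v=0$ for every admissible kinetics if and only if $\theta$ or $S$ is constant on the set of sites.
\end{enumerate}
\end{theorem}

A constant $\theta$ means detailed balance. So (d) is a converse to the vanishing of the velocity in \cite[Theorem~4.8]{PS}, and it identifies the only other obstruction. If $c$ changes sign, then (a) still gives a sufficient condition for transport: $v>0$ whenever $\iint c_+\,\dd\kappa\,\dd\kappa>e^{\|\kappa\|}\iint c_-\,\dd\kappa\,\dd\kappa$, where $c_\pm$ are the positive and negative parts of $c$.

\subsection{The response to an external force}
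Under detailed balance $\cH(\cdot,F)$ is symmetric about $-F$ \cite[Section~4.4]{PS}, and hence $\cA(F)=2F$. The next theorem says how much of this survives in general. It does not require potentials.

\begin{theorem}[Response bounds]\label{thm:force}
Every motor with $J$ states satisfies the following.
\begin{enumerate}[(a)]
\item If $p\ne0$ and $\cH(p,F)\ge0$, then
\[
2(1-J)\le\frac{\partial_F\cH(p,F)}{\partial_p\cH(p,F)}\le2J .
\]
\item For all $F\in\R$ we have $2(2-J)\le\cA'(F)\le2J$.
\item At every stall force, $|\mu/\sigma^2-1|\le J-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $J\ge2$. Consider all motors with $J$ states that have potentials and satisfy $v(0)=0$. The closure of the set of their ratios $\mu(0)/\sigma^2(0)$ is $[2-J,J]$. In particular, the constants in Theorem~\ref{thm:force}(b) and (c) are optimal.
\end{theorem}

\begin{corollary}[Stall forces]\label{cor:stall}
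Every two-state motor has exactly one stall force $F_s$, and $\sgn v(F)=\sgn(F-F_s)$ for all $F$. For every $J\ge3$ there is a motor with $J$ states and at least three stall forces.
\end{corollary}

\begin{proof}
Integrating $v=\sum_ij_i$ gives $v=F+\langle\rho b\rangle$, so $v$ has the sign of $F$ when $|F|$ is large. For $J=2$ the function $\cA$ is therefore nonconstant. It is also analytic and nondecreasing, hence strictly increasing, and the first claim follows from \eqref{eq:affinity}. For $J\ge3$, Theorem~\ref{thm:sharp} provides a motor with $v(0)=0$ and $v'(0)<0$. Its velocity has a further zero on each side of the origin.
\end{proof}

\subsection{The maximal speed}
Let $\rho$ be the stationary density, and let $\phi_{ik}=\int_0^1r_{ik}\rho_i\,\dd x$ be the mean number of switches from $i$ to $k$ per unit time. Define
\[
\cV(\phi)=\max_{\prec}\ \sum_{k\prec i}\phi_{ik},
\]
where the maximum is over all linear orders of $\{1,\dots,J\}$. This is the weight of a maximum acyclic subgraph of the directed graph with weights $\phi_{ik}$.

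\begin{theorem}[Speed limit]\label{thm:speed}
Let $J\ge2$ and $F=0$. Every motor with potentials satisfies $|v|<\cV(\phi)$.

Conversely, fix irreducible constant rates with stationary distribution $\pi$, so that $\phi_{ik}=\pi_ir_{ik}$ for all potentials. As the potentials vary, $v$ takes every value in $(-\cV(\phi),\cV(\phi))$.
\end{theorem}

For a one-way cycle $1\to2\to\dots\to J\to1$ the limit is $J-1$ periods per cycle. This is the constant of the Milnor--Wood inequality for $J$ circle maps with fixed points; see \cite{CW} for such extremal problems for rotation numbers.

\section{Proof of the criteria for the direction}\label{sec:proof-direction}

\subsection{Strategy of proof}
For $\lambda=0$ the system \eqref{eq:system} conserves $\sum_ij_i$, so its solution operator from $x=0$ to $x=1$ restricts to a map $M:V\to V$. We show that $\det(I-M)$ decides the direction, and then expand this determinant in the kinetics.

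\begin{proposition}\label{prop:sign}
We have $\sgn v=\sgn\bigl((-1)^J\det(I-M)\bigr)$.
\end{proposition}

\begin{proposition}\label{prop:series}
The polynomial $\det(I-M_t)$ is affine in each $t_l$. The series \eqref{eq:series} converges absolutely, and its sum is $(-1)^J\det(I-M)$.
\end{proposition}

For two states $V$ has dimension three. The determinant is then a difference of two traces, which can be compared term by term.

\subsection{Proof of Theorem~\ref{thm:direction}}
On $V$, the system \eqref{eq:system} with $\lambda=0$ reads
\begin{equation}\label{eq:ode}
Y'=\Bigl(N(x)+\sum_e\kappa_e(x)B(x,e)\Bigr)Y,
\end{equation}
where $N(x)(u,j)=((-s_i(x)j_i)_i,0)$. The solution operator of $Y'=NY$ is $P(y,x)$.

\begin{proof}[Proof of Theorem~\ref{thm:direction}]
The two propositions give $\sgn v=\sgn\cD(\kappa)$. Hence (ii) implies (i), and the criterion for $v>0$ follows from the continuity of $\cD_n$ and $\kappa_e$.

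Conversely, suppose that $\cD_n(\xi_1,\dots,\xi_n)<0$, and take $t=(\tau,\dots,\tau)$. By Proposition~\ref{prop:series},
\[
(-1)^J\det(I-M_t)=\tau^n\cD_n(\xi_1,\dots,\xi_n)+O(\tau^{n-1}).
\]
Fix $\tau$ so large that this is negative. Let $\kappa^0$ be admissible. For small $\varepsilon>0$ define $\kappa^\varepsilon$ by adding to $\varepsilon\kappa^0$, for each $l$, a smooth nonnegative bump of mass $\tau$ in the channel of $\xi_l$, supported in $(x_l,x_l+\varepsilon)$. This kinetics is admissible.

As $\varepsilon\to0$, the solution operator of \eqref{eq:ode} across $(x_l,x_l+\varepsilon)$ tends to $\exp(\tau B(\xi_l))$. This equals $I+\tau B(\xi_l)$, because $B(\xi_l)^2=0$. Between these intervals the solution operator tends to $P$. Thus $M\to M_t$, and $v<0$ for small $\varepsilon$ by Proposition~\ref{prop:sign}. The argument with reversed signs is the same.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
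Let $\mathbf M_\lambda$ be the solution operator of \eqref{eq:system} from $0$ to $1$ on all of $\R^{2J}$, and let $\chi(p,\lambda)=\det(e^{-p}I-\mathbf M_\lambda)$. This vanishes exactly when $\lambda$ is an eigenvalue of $L_p^*$. Hence $\chi$ has a constant sign on the connected set $\{(p,\lambda):\lambda>\cH(p,0)\}$.

We find this sign at $(p,\lambda)=(0,1)$. Multiply all rates by $\tau\in[0,1]$. A Markov generator does not have the eigenvalue $1$, so $\chi(0,1)$ does not vanish along this deformation. At $\tau=0$ the system splits into the $J$ blocks
\[
u_i'=s_i\cdot(-j_i),\qquad(-j_i)'=(2/s_i)\,u_i .
\]
The solution operator of each block has determinant one. Its trace exceeds two, because the coefficients are positive. Each block thus contributes a negative factor to $\chi(0,1)$. We conclude that $(-1)^J\chi(p,\lambda)>0$ whenever $\lambda>\cH(p,0)$.

Since $\mathbf M_0$ acts as the identity on $\R^{2J}/V$,
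\[
\chi(p,0)=(e^{-p}-1)\det(e^{-p}I-M).
\]
If $v>0$, then $\cH(p,0)<0$ for small $p<0$, and letting $p\uparrow0$ gives $(-1)^J\det(I-M)\ge0$. If $v<0$, letting $p\downarrow0$ gives the opposite inequality. Finally, $\det(I-M)=0$ if and only if $L^*\rho=0$ has a nonzero periodic solution with zero total flux. All periodic solutions are multiples of the stationary density, whose total flux is $v$. So $\det(I-M)=0$ if and only if $v=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:series}]
For a linear map $A$ on $V$, let $\Lambda(A)$ be the induced map on the exterior algebra of $V$, and let $\dot\Lambda(A)=\frac{\dd}{\dd\tau}\Lambda(I+\tau A)|_{\tau=0}$. Then $\Lambda$ is multiplicative, $\dot\Lambda$ is linear, and
\[
\det(I-A)=\operatorname{str}\Lambda(A),
\]
where $\operatorname{str}$ is the alternating sum of the traces on the exterior powers.

Since $B(\xi)$ has rank one, $\Lambda(I+\tau B(\xi))=I+\tau\dot\Lambda(B(\xi))$. Therefore $\det(I-M_t)$ is affine in each $t_l$, and $\cD_n=(-1)^J\operatorname{str}Q_n$ with
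\[
Q_n=\Lambda(P(1,x_n))\,\dot\Lambda(B(\xi_n))\,\Lambda(P(x_n,x_{n-1}))\cdots\dot\Lambda(B(\xi_1))\,\Lambda(P(x_1,0)).
\]
The map $\Lambda(M)$ is the solution operator of \eqref{eq:ode} with $\dot\Lambda$ applied to the coefficients. Iterating Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\Lambda(M)=\Lambda(P(1,0))+\sum_{n\ge1}\int_{x_1<\dots<x_n}Q_n\,\kappa(\dd\xi_1)\cdots\kappa(\dd\xi_n),
\end{equation}
where the integral of $\|Q_n\|$ is at most $C^{n+1}\|\kappa\|^n/n!$. We apply $\operatorname{str}$. The first term contributes $\det(I-P(1,0))=0$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
We use the coordinates $(u_1,-u_2,j_2)$ on $V$. With $R_i=S_i(y)-S_i(x)$,
\[
P(y,x)=\begin{pmatrix}1&0&R_1\\0&1&R_2\\0&0&1\end{pmatrix},\qquad
B(\xi)=\mathbf e_3\,w(\xi)^{\mathsf T},\qquad
w(\xi)=\begin{pmatrix}\theta(\xi)\\1-\theta(\xi)\\0\end{pmatrix}.
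\]
Both $M$ and $M_t$ have determinant one. A $3\times3$ matrix $A$ of determinant one satisfies
\begin{equation}\label{eq:charpoly}
\det(zI-A)=z^3-z^2\tr A+z\tr A^{-1}-1 .
\end{equation}

\begin{proof}[Proof of (a)]
We have $P(x_1,0)P(1,x_n)=P(x_{n+1},x_n)$. Hence the coefficient of $t_1\cdots t_n$ in $\tr M_t$ is
\begin{equation}\label{eq:trace}
\prod_{l=1}^nw(\xi_{l+1})^{\mathsf T}P(x_{l+1},x_l)\,\mathbf e_3=\prod_{l=1}^n\alpha_l^-,
\end{equation}
where $\xi_{n+1}=\xi_1$. Since $(I+\tau B)^{-1}=I-\tau B$, the corresponding coefficient in $\tr M_t^{-1}$ is
\[
\prod_{l=1}^n\bigl(-w(\xi_l)^{\mathsf T}P(x_l,x_{l+1})\,\mathbf e_3\bigr)=\prod_{l=1}^n\alpha_l^+ .
\]
By \eqref{eq:charpoly} with $z=1$ we obtain $\cD_n=\prod_l\alpha_l^+-\prod_l\alpha_l^-$, and so $\cD(\kappa)=T_+-T_-$.

The factors differ by
\[
\alpha_l^+-\alpha_l^-=(\theta_{l+1}-\theta_l)(R_2^l-R_1^l)=c(\xi_l,\xi_{l+1}),
\]
where for $l=n$ we use that $S$ is periodic. Telescoping gives
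\begin{equation}\label{eq:telescope}
\cD_n=\sum_{l=1}^nc(\xi_l,\xi_{l+1})\prod_{m<l}\alpha_m^-\prod_{m>l}\alpha_m^+ ,
\end{equation}
and all $\alpha_m^\pm$ lie in $[0,1]$. In particular $\cD_1=0$. For $n=2$ we have $\alpha_2^++\alpha_1^-=1$, so $\cD_2=c$.

For $n\ge3$, insert \eqref{eq:telescope} into \eqref{eq:series}, keep the pair in the argument of $c$ fixed, and integrate over the other $n-2$ sites. The two sites of the pair are neighbours on the circle, so all other sites lie in one of the two arcs between them. If these arcs have $\kappa$-masses $m_1$ and $m_2$, then the pair receives a nonnegative weight of at most
\[
\frac{m_1^{n-2}+m_2^{n-2}}{(n-2)!}\le\frac{\|\kappa\|^{n-2}}{(n-2)!}.
\]
Summing over $n\ge2$ proves \eqref{eq:cov} with $1\le K\le e^{\|\kappa\|}$.
\end{proof}

\begin{proof}[Proof of (b)]
Restricting \eqref{eq:duhamel} to $V$ and using \eqref{eq:trace} gives $\tr M=T_-$. Then $\tr M^{-1}=\cD(\kappa)+\tr M=T_+$. So the cubic is the characteristic polynomial of $M$.

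All terms in the series for $M$ have nonnegative entries. The term with $n=1$ has positive entries, since $\int\theta\,\dd\kappa$ and $\int(1-\theta)\,\dd\kappa$ are positive by irreducibility. Conjugation with $E=\operatorname{diag}(1,1,-1)$ turns $P(x,y)$ into $P(y,x)$ and $-B$ into $B$. The same argument therefore shows that $EM^{-1}E$ has positive entries.

By Perron's theorem, $M$ has a simple positive eigenvalue of strictly largest modulus and one of strictly smallest modulus. For both, the first two coordinates of the eigenvector have the same sign. The positive solution with zero total flux from Section~\ref{sec:prelim} gives an eigenvector with eigenvalue $e^{\cA(0)}$. Its first two coordinates $u_1$ and $-u_2$ have opposite signs. Thus $e^{\cA(0)}$ is the remaining eigenvalue.
\end{proof}

\begin{proof}[Proof of (c) and (d)]
In (c), necessity follows from Theorem~\ref{thm:direction}, because $\cD_2=c$ and because $c$ vanishes for sites at the same position. Sufficiency and the criterion for $v>0$ follow from \eqref{eq:cov}.

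By (c), $v$ vanishes for every admissible kinetics if and only if $c\equiv0$. This holds if $\theta$ or $S$ is constant. Conversely, let $c\equiv0$ and $\theta(\xi)\ne\theta(\xi')$. Then $S(x)=S(x')$. Any other site differs in its bias from $\xi$ or from $\xi'$, so $S$ takes the same value there.
\end{proof}

\section{Proof of the response bounds}\label{sec:proof-force}

\subsection{Strategy of proof}
By Lemma~\ref{lem:basic}(a), we must compare $\sum_i\rho_ih_i'$ with the constant
\[
W:=W[h]=\tfrac12\sum_i\rho_ih_i'+\sum_ij_ih_i .
\]
The individual fluxes $j_i$ have no sign. To control them we apply Green's identity to $(h-t)_+$, in the spirit of Tanaka's formula. This gives the following bound for every level $t$.

\begin{proposition}\label{prop:levels}
Let $p>0$ and $\cH(p,F)\ge0$. For all $x\in\R$ and all $t>0$ different from $h_1(x),\dots,h_J(x)$,
\begin{equation}\label{eq:levels}
0\ \le\sum_{i:\,h_i(x)>t}\Bigl[\tfrac12\rho_i(x)h_i'(x)+j_i(x)\bigl(h_i(x)-t\bigr)\Bigr]\ \le\ W .
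\end{equation}
\end{proposition}

The number of states enters only because the $J$ numbers $h_i(x)$ leave at most $J-1$ gaps between them.

\subsection{Proof of Theorem~\ref{thm:force}}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Let $p\neq0$ and $\cH(p,F)\ge0$. Reflecting the track replaces $\cH(p,F)$ by $\cH(-p,-F)$ and preserves the ratio in (a). We may therefore assume that $p>0$. Then $W=\partial_p\cH>0$, by strict convexity and $\cH(0,F)=0$.

Fix $x$. Let $t_1<\dots<t_m$ be the distinct values among the $h_i(x)$, so that $m\le J$, and put $t_0=0$. Define $q_l=\sum_{i:\,h_i(x)\ge t_l}j_i(x)$. Summation by parts gives
\[
\sum_ij_i(x)h_i(x)=\sum_{l=1}^mq_l\,(t_l-t_{l-1}).
\]
For $t\in(t_{l-1},t_l)$ the sum in \eqref{eq:levels} is an affine function of $t$ with slope $-q_l$ and values in $[0,W]$. Hence
\[
|q_l|\,(t_l-t_{l-1})\le W\qquad(1\le l\le m).
\]
On $(0,t_1)$ this affine function is $W-q_1t$, so $q_1\ge0$. Altogether,
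\[
-(J-1)W\le\sum_ij_ih_i\le JW .
\]
Since $\sum_i\rho_ih_i'=2W-2\sum_ij_ih_i$, we have at every point
\begin{equation}\label{eq:pointwise}
2(1-J)W\le\sum_i\rho_ih_i'\le2JW .
\end{equation}
Integrating over a period and using Lemma~\ref{lem:basic}(a) proves (a).

If $\cH(p,F)=0$, then $q_1=\sum_ij_i=0$, as noted after \eqref{eq:affinity}. In that case $\sum_ij_ih_i\le(J-1)W$, and the lower bound in \eqref{eq:pointwise} improves to $2(2-J)W$. Taking $p=-\cA(F)$ and using \eqref{eq:affinity} proves (b) at every $F$ with $v(F)\ne0$. The function $v=F+\langle\rho b\rangle$ is analytic and unbounded, so its zeros are isolated. Thus (b) holds everywhere by continuity. Part (c) follows from (b) and the last identity in \eqref{eq:affinity}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levels}]
Choose $\delta\in(0,t)$ such that $[t-\delta,t+\delta]$ contains none of the $h_i(x)$. Let $\Phi$ be a smooth convex function that equals $(z-t)_+$ for $|z-t|\ge\delta$. The sum in \eqref{eq:levels} is then $W[\Phi(h)](x)$.

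Convexity gives $L\Phi(h)\ge\Phi'(h)Lh$. Together with $\Phi(0)=0$, it also gives $z\Phi'(z)\ge\Phi(z)$. Since $\cH\ge0$,
\[
(L-\cH)\Phi(h)\ge\cH\,\bigl(h\Phi'(h)-\Phi(h)\bigr)\ge0 .
\]
By \eqref{eq:green}, $W[\Phi(h)]$ is nondecreasing on $\R$.

Recall that $h=e^{px}\varphi$ with $p>0$. Far to the left all $h_i$ are below $t-\delta$, and there $W[\Phi(h)]=0$. Far to the right all $h_i$ exceed $t+\delta$, and there $W[\Phi(h)]=W-t\sum_ij_i$. This tends to $W$, because $e^{px}j_i(x)$ is periodic. Hence $0\le W[\Phi(h)]\le W$ everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:proof-sharp}
Fix $y\in(0,1)$. We construct a sequence of motors with $v(0)=0$ and
\begin{equation}\label{eq:target}
\frac{\mu(0)}{\sigma^2(0)}\longrightarrow1+(J-1)(2y-1).
\end{equation}
These limits fill $(2-J,J)$, so the theorem follows from \eqref{eq:target} and Theorem~\ref{thm:force}(c). In the construction, high barriers cut the state space into cells, which the reactions link into a single chain with $J$ cells per period. The force acts in every cell over the distance between its two exits.
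\medskip

\noindent\emph{Step 1: the motors.} Choose $0<\eta<\frac12\min(y,1-y)$. Let $\zeta\ge0$ be smooth, even and periodic, with integral one over a period, and supported within distance $\eta/3$ of $\mathbb{Z}$. Put $c_1=-\eta$, $c_J=\eta$, and $c_i=0$ for $1<i<J$. For $n\in\mathbb{N}$ define the potentials by
\[
s_i(x)=2e^{2\psi_i(x)}=n^{-1}+n\,\zeta(x-c_i).
\]
The functions $a_{ik}$ do not depend on $n$. They are the sums of the following contributions:
\[
\zeta(x-y)\text{ to }a_{i,i+1}\ \text{ and }\ \zeta(x+y)\text{ to }a_{i+1,i}\quad(i<J),\qquad
\zeta(x)\text{ to }a_{J1}\text{ and to }a_{1J}.
\]
The rates $r_{ik}=a_{ik}s_i/2$ are smooth and irreducible. The motor is invariant under $(x,i)\mapsto(-x,J+1-i)$, so $v(0)=0$. From now on $F=0$.

The \emph{walls} of state $i$ are the intervals of radius $\eta/3$ around the points of $c_i+\mathbb{Z}$. No reaction into or out of state $i$ takes place on its walls. For $m=i+Jq$ with $q\in\mathbb{Z}$, let \emph{cell} $m$ be the closed interval in state $i$ between the walls at $c_i+q$ and $c_i+q+1$.

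Exactly two bumps lead out of cell $m$. One is centred at a point $y_m^+$ and leads to cell $m+1$. The other is centred at a point $y_m^-$ and leads to cell $m-1$. For $1\le m\le J$ these points are
\[
y_m^+=y\ \ (m<J),\qquad y_J^+=1,\qquad y_1^-=0,\qquad y_m^-=1-y\ \ (m>1).
\]
Therefore
\begin{equation}\label{eq:exits}
\sum_{m=1}^J(y_m^+-y_m^-)=1+(J-1)(2y-1).
\end{equation}

\noindent\emph{Step 2: an a priori estimate.} Suppose that $G'=s_ig$, where $g$ is periodic and constant on the walls of state $i$. Suppose also that $|g'|\le C$ and $|G(1)-G(0)|\le1$. Then $|\int_0^1s_ig|\le1$ and $\int_0^1s_i\ge n$. So $|g|\le1/n$ at some point, and $|g|\le C+1$ everywhere. Since
\[
\int_0^1s_ig=n\,g(c_i)+n^{-1}\int_0^1g,
\]
we have $g=O(1/n)$ on the walls. Moreover, $G$ varies by $O(1/n)$ on each cell and is monotone on each wall.
\medskip

\noindent\emph{Step 3: the stationary density.} Write $\rho_i=2u_i/(Zs_i)$, where the constant $Z$ is chosen such that $\max_{i,x}u_i(x)=1$. Then $u$ and the correspondingly rescaled fluxes $j$ solve \eqref{eq:system} with $\lambda=0$. Step~2 applies to $(G,g)=(u_i,-j_i)$.

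Along a subsequence, $u$ therefore tends to a constant $\bar u_m$ on cell $m$. Integrating the equation for $j_i'$ over a period gives $\bar u_{m-1}-2\bar u_m+\bar u_{m+1}=0$. The sequence $\bar u$ is periodic with maximum one, so $\bar u\equiv1$. Thus $u\to1$ uniformly.
\medskip

\noindent\emph{Step 4: the harmonic function.} Let $f$ be as in Lemma~\ref{lem:basic}(c), shifted so that $f_1(0)=0$. Put $g_i=f_i'/s_i$. The equation $Lf=0$ reads
\begin{equation}\label{eq:g}
g_i'=-\sum_{k\ne i}a_{ik}(f_k-f_i).
\end{equation}
Let $H=\max_i\max_{[0,1]}|f_i|$. Then $H\ge f_1(1)=1$, and Step~2 applies to $(f_i/H,g_i/H)$. Along a subsequence, $1/H$ tends to some $\tau\geq0$, and $f/H$ tends to a constant $\bar f_m$ on cell $m$.

Integrating \eqref{eq:g} over a period gives $\bar f_{m-1}-2\bar f_m+\bar f_{m+1}=0$. We also have $\bar f_1=0$ and $\bar f_{m+J}=\bar f_m+\tau$. Hence $\bar f_m=\tau(m-1)/J$. The definition of $H$ and the monotonicity on the walls exclude $\tau=0$. It follows that $f\to(m-1)/J$ uniformly on cell $m$.

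By \eqref{eq:g}, for $1\le m\le J$,
\[
g_m'(x)\longrightarrow J^{-1}\bigl[\zeta(x-y_m^-)-\zeta(x-y_m^+)\bigr]
\]
uniformly. Since $g_m(c_m)=O(1/n)$,
\[
\int_0^1g_m=g_m(c_m)+\int_{c_m}^{c_m+1}(c_m+1-x)\,g_m'(x)\,\dd x\longrightarrow\frac{y_m^+-y_m^-}{J}.
\]
Furthermore, $\int_0^1s_mg_m^2=n\,g_m(c_m)^2+n^{-1}\int_0^1g_m^2\to0$.
\medskip

\noindent\emph{Step 5: conclusion.} By Lemma~\ref{lem:basic}(c),
\begin{align*}
Z\mu&=2\sum_i\int_0^1u_ig_i\longrightarrow\frac2J\sum_{m=1}^J(y_m^+-y_m^-),\\
Z\sigma^2&=2\sum_i\int_0^1u_is_ig_i^2+\sum_{i\ne k}\int_0^1u_ia_{ik}(f_k-f_i)^2\longrightarrow 2J\cdot\frac1{J^2}=\frac2J .
\end{align*}
Together with \eqref{eq:exits}, this proves \eqref{eq:target}.\qed

\section{Proof of the speed limit}\label{sec:proof-speed}

Let $\rho$ be the stationary density. Each scale function solves $\frac12S_i''-\psi_i'S_i'=0$ and increases by one over a period. Integrating \eqref{eq:green} with $p=0$ and $g=(S_i)$ therefore gives
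\begin{equation}\label{eq:vS}
v=\sum_{i\ne k}\int_0^1r_{ik}\,\rho_i\,(S_k-S_i)\,\dd x .
\end{equation}
This identity is a counterpart, at finite rates, of Parrondo's formula for slowly changing potentials \cite{Par}.

\begin{proof}[Proof of the bound in Theorem~\ref{thm:speed}]
Let $C_1,\dots,C_J$ be independent random variables on $[0,1]$ with densities $s_1,\dots,s_J$. For $x\in(0,1)$ and $i\ne k$,
\[
S_k(x)-S_i(x)=\mathbb{P}(C_k\le x<C_i)-\mathbb{P}(C_i\le x<C_k)<\mathbb{P}(C_k<C_i).
\]
The $C_i$ are almost surely distinct, so they define a random linear order of the states. By \eqref{eq:vS},
\[
v<\mathbb{E}\sum_{i\ne k}\phi_{ik}\mathbf 1_{\{C_k<C_i\}}\le\cV(\phi).
\]
Reflecting the track changes the sign of $v$ and preserves $\phi$. Hence $-v<\cV(\phi)$ as well.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:speed}]
Label the states so that $1\prec\dots\prec J$ is a maximizing order. Choose points
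\[
0<w_1<c_1<w_2<c_2<\dots<w_J<c_J<1 .
\]
Let $\Psi_i\in C^\infty(\T)$ have exactly two critical points, a minimum at $w_i$ and a maximum at $c_i$. Take $\psi_i=n\Psi_i$, up to the normalizing constant. As $n\to\infty$, we have $S_i\to\mathbf 1_{(c_i,1]}$ locally uniformly on $[0,1]\setminus\{c_i\}$.

We claim that $\rho_i\to\pi_i\delta_{w_i}$ weakly. By \eqref{eq:system}, the $L^1$-norm of $j_i'$ over a period is at most $\sum_k(\phi_{ik}+\phi_{ki})$, and $j_i$ vanishes at a maximum of $u_i$. So $j_i$ is bounded uniformly in $n$. Solving $\rho_i'=-2n\Psi_i'\rho_i-2j_i$ gives, for $x\in(c_i-1,c_i)$,
\[
\rho_i(x)=\rho_i(w_i)\,e^{-2n(\Psi_i(x)-\Psi_i(w_i))}-2\int_{w_i}^xe^{-2n(\Psi_i(x)-\Psi_i(z))}j_i(z)\,\dd z .
\]
We have $\Psi_i(z)<\Psi_i(x)$ for $z$ strictly between $w_i$ and $x$. By dominated convergence the second term tends to zero in $L^1$. The first term therefore has mass tending to $\pi_i$, and it concentrates at $w_i$. This proves the claim.

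Near $w_i$ the function $S_k-S_i$ tends uniformly to $\mathbf 1_{\{k<i\}}$, and it is bounded by one everywhere. Hence \eqref{eq:vS} gives
\[
v\longrightarrow\sum_{k<i}\pi_ir_{ik}=\cV(\phi).
\]
The velocity depends continuously on $n\in[0,\infty)$ and vanishes at $n=0$. It thus takes every value in $[0,\cV(\phi))$. Reflecting the potentials gives the negative values.
\end{proof}

\end{document}
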